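\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{Proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\par\bigskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{The Balian--Low theorem for Wilson bases and the powers of the
symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
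\maketitle

\begin{abstract}
Wilson bases escape the Balian--Low theorem because each of their elements is
concentrated near several symmetrically placed points of phase space. For
every finite group $G$ of linear maps of $\R^{2d}$, we determine how well a
basis of $L^2(\R^d)$ can be concentrated near the orbits of $G$.

Let $\kappa$ be the least $k\ge1$ for which the $k$th exterior power of the
symplectic bivector has non-zero average over $G$. Wilson Riesz bases whose
windows have finite time and frequency moments of order $2s$ exist if and
only if $s<\kappa$, and the optimal tail in phase space is $R^{-2\kappa}$. If
all the averages vanish, there is an exponentially localized orthonormal
basis. The least order of a group for which this happens is $2d$, and among
orthogonal groups it is $2^d$.
\end{abstract}

\section{Introduction}

A point $z=(x,\xi)$ of the phase space $V=\R^d\times\R^d$ acts on a function
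$g\in L^2(\R^d)$ by the {\it time-frequency shift}
\[
\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x).
\]
Expansions in the shifts of a window $g$ go back to Gabor \cite{Ga}, and
\cite{G} is a standard account of them. One would like such an expansion to
be non-redundant, and one would like each of its terms to occupy a small
region of $V$. This paper is about how far the two requirements can be
reconciled.

We first fix some terminology. A {\it Riesz basis}, or exact frame, is the
image of an orthonormal basis under a bounded invertible operator. We write
$\hat g(\xi)=\int g(t)e^{-2\pi it\cdot\xi}\,dt$, and we say that
$g\in L^2(\R^d)$ has {\it finite moments of order $2s$} if
\begin{equation}\label{moments}
\int_{\R^d}|t|^{2s}|g(t)|^2\,dt+\int_{\R^d}|\xi|^{2s}|\hat g(\xi)|^2\,d\xi<\infty .
\end{equation}
With $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, the {\it short-time Fourier
transform} $\cV f(z)=\langle f,\pi(z)\varphi\rangle$ is an isometry of
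$L^2(\R^d)$ into $L^2(V)$, and $|\cV(\pi(w)f)(z)|=|\cV f(z-w)|$. Condition
(\ref{moments}) is equivalent to $\int|z|^{2s}|\cV g(z)|^2\,dz<\infty$; see
\cite[Proposition 11.3.1]{G}.

The basic obstruction was found by Balian \cite{Bal} and Low \cite{L}. The
version for Riesz bases is due to Coifman, Daubechies, and Semmes \cite{D}.

\begin{Theorem}{\bf Balian--Low theorem.}\label{blt}
If $\{\pi(z)g:z\in\Z^2\}$ is a Riesz basis for $L^2(\R)$, then $g$ does not
have finite moments of order $2$.
\end{Theorem}

Benedetto, Czaja, and Maltsev \cite{BCM} showed that in $d$ variables the
obstruction is the symplectic form $\Omega=\sum dx_j\wedge d\xi_j$. The window
of an orthonormal Gabor basis with a symmetric index set cannot have finite
variance in two directions $v,w$ with $\Omega(v,w)\ne0$; see also \cite{GHHK}.

The classical way around Theorem \ref{blt} is due to Wilson \cite{W} and to
Daubechies, Jaffard, and Journ\'e \cite{DJJ}. If each element may have two
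peaks, at $(x,\xi)$ and $(x,-\xi)$, then $L^2(\R)$ has an orthonormal basis
with exponential decay in time and frequency. Tensor products give bases for
$L^2(\R^d)$, at the price of $2^d$ peaks. To lower this price, Bownik,
Jakobsen, Lemvig, and Okoudjou \cite{BJLO} introduced systems with $2^k$
peaks, $1\le k\le d$, among them {\it bimodular} systems with peaks at
$(x,\pm\xi)$. In another direction, Gr\"ochenig asked for Wilson bases built
from frames of redundancy three \cite[p.~168]{G}, \cite{BO}. These works lead
to a general question. Which symmetries of phase space remove the Balian--Low
obstruction, and how much of it survives the others?

We answer this for every finite group $G\subset GL(V)$. Let $e_1,\dots,e_{2d}$
be the standard basis of $V$. As a form on the linear functions on $V$, which
is how it enters the commutation relations, the symplectic form is the
bivector $\Pi=\sum_{j=1}^d e_j\wedge e_{d+j}$. Using exterior powers, define
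\begin{equation}\label{kappa}
\kappa(G)=\min\Big\{k\in\{1,\dots,d\}:\ \sum_{\gamma\in G}(\gamma\Pi)^k\ne0\Big\},
\end{equation}
with $\kappa(G)=\infty$ if all $d$ sums vanish. Our main result says that the
critical order $2$ of Theorem \ref{blt} becomes exactly $2\kappa(G)$ when the
peaks of each basis element lie on an orbit of $G$.

\medskip
\noindent{\bf Remark.}
The trivial group has $\kappa=1$. For Gabor bases over $\Z^2$ our tail
estimate is that of Nitzan and Olsen \cite{NO}, and the sharpness of Theorem
\ref{blt} is proved in \cite{BCGP}. Gr\"ochenig and Malinnikova \cite{GM}
excluded Riesz bases with one peak and uniformly bounded moments of order
greater than $2d$. Bourgain's basis \cite{Bo} shows that a uniform bound on
moments cannot replace the common envelope used below.

Chern classes are known to obstruct the localization of Wannier functions,
with or without periodicity \cite{MPPT}, \cite{MMP}, \cite{LT}. The Chern
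character that we use for $L^2(\R^d)$ is a special case of a computation of
Rieffel \cite{Ri}. The closest recent work in Gabor analysis concerns frames
over a lattice. De Dios Pont, Liehr, and Taylor \cite{DLT} found lattices of
density greater than one, for $d>1$, which carry no frame with a regular
window, and Caragea and Pfander \cite{CP} classified the lattices which admit
Schwartz windows. Through \cite{BJLO}, such results bear on the particular
Wilson systems that are attached to one lattice frame. They do not address
the existence of bases for a prescribed group, or the exponent (\ref{kappa}).
\medskip

Section 2 contains the lower bound $R^{-2\kappa}$ for the tails of a Riesz
basis (Theorem \ref{lower}). No structure is assumed on the positions of its
elements. In Section 3 we construct an orthonormal basis which attains this
bound, and which is exponentially localized if $\kappa=\infty$ (Theorem
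\ref{exist}). Section 4 gives the main result in terms of windows and moments
(Theorem \ref{main}). There we also find the smallest groups with
$\kappa=\infty$ (Theorem \ref{order}). Their order is $2d$, although no group
acting on the frequency alone improves on the order $2^d$ of the tensor
product.

The lower bound uses the trace per unit volume \cite{Ro}, \cite{BES} and
Connes' Chern character \cite{Co}, which we apply on the quotient $V/G$. The
construction rests on two further steps: a vanishing theorem in $K$-theory
(Proposition \ref{vanish}), and a change of scale which turns a stable
equivalence into an actual basis.

\section{Balian--Low theorem for finite groups}

Throughout, $n=2d$, $G$ is a finite subgroup of $GL(V)$, and
$\kappa=\kappa(G)$. Every $\gamma\in G$ has determinant $\pm1$. On $V$ we use
a $G$-invariant Euclidean norm $|\cdot|$, a choice which affects only
constants, and the pseudometric
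\[
\rho(z,w)=\min_{\gamma\in G}|z-\gamma w| .
\]
The positive constants $C$ and $\delta$ may change from line to line.

\medskip
\noindent{\bf Definition.}
{\bf a.} A non-negative $F\in L^2(V)$ is a {\it $G$-envelope} of a family
$\{f_\nu\}\subset L^2(\R^d)$ if there are {\it centers} $z_\nu\in V$ such that
\[
|\cV f_\nu(z)|\le\sum_{\gamma\in G}F(z-\gamma z_\nu)\quad\mbox{for all $\nu$ and almost all $z$.}
\]

{\bf b.} A {\it Wilson system for $G$} is a family
\[
f_\nu=\sum_{\gamma\in G}c_{\nu,\gamma}\,\pi(\gamma z_\nu)g_{\nu,\gamma},
\]
where the $z_\nu$ are arbitrary, the coefficients are bounded, and the
{\it windows} $g_{\nu,\gamma}$ belong to a finite subset of $L^2(\R^d)$. A
multiple of the sum of $|\cV g|$ over this subset is a $G$-envelope.

{\bf c.} A {\it configuration} is a countable set $M$ whose elements $a$ have
positions $z_a\in V$, with a bounded number of elements in each unit ball. We
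write $\rho(a,b)=\rho(z_a,z_b)$. An operator $A$ on $\ell^2(M)$ has
{\it propagation at most $R$} if $A_{ab}=0$ for $\rho(a,b)>R$. The norm closure
of the bounded operators of finite propagation is a $C^*$-algebra $\cA(M)$. We
say that $A$ {\it decays exponentially} if
$|A_{ab}|\le Ce^{-\delta\rho(a,b)}$.
\medskip

A $\rho$-ball of radius $R\ge1$ contains $O(R^n)$ elements of $M$. Hence
exponentially decaying operators form an algebra, and by Schur's test they
belong to $\cA(M)$.

An operator on $\ell^2(\Z^n\times\{1,\dots,m\})$ is {\it periodic} if it
commutes with translations. Fourier series turn it into multiplication by a
matrix function on $\T^n$, its {\it symbol}. The symbol is real analytic
exactly when the entries decay exponentially in the Euclidean distance. A
periodic projection with continuous symbol $p$ defines a vector bundle on
$\T^n$, and so a class in $K$-theory. We use three standard facts; see
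\cite{At}, \cite{Bl}, \cite{Hu}.

\begin{itemize}
\item[(K1)] For a lattice $L$ with dual torus $\widehat L$, the ring
$K^*(\widehat L)$ is naturally the exterior algebra $\ext L$, a vector of $L$
being the class of the corresponding character. Up to a sign in each degree,
the Chern character is the identification of $\ext L$ with
$H^*(\widehat L,\Z)$.
\item[(K2)] If $p$ is smooth, the component of degree $2k$ of its class is a
fixed non-zero multiple of
$\int_{\T^n}{\rm tr}\,\big(p\,(\sum_j\frac{\partial p}{\partial\theta_j}\otimes e_j)^{2k}\big)\,d\theta$.
\item[(K3)] Complex bundles on $\T^n$ with the same class and rank at least
$n/2$ are isomorphic \cite[Chapter 9, Theorem 1.5]{Hu}.
\end{itemize}

\begin{Lemma}\label{zak}
There are $h_1,\dots,h_m$ with $|\cV h_i(z)|\le Ce^{-\delta|z|}$ such that
$\cC f=(\langle f,\pi(\lambda)h_i\rangle)_{\lambda,i}$ is an isometry of
$L^2(\R^d)$ into $\ell^2(\Z^n\times\{1,\dots,m\})$ which carries
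$\pi(\lambda)$, $\lambda\in\Z^n$, to translation by $\lambda$. The projection
$P=\cC\cC^*$ is periodic, its symbol is real analytic, and its class is
\[
1+\beta_1+\dots+\beta_d,\qquad \beta_k=\pm\Pi^k/k!\,.
\]
\end{Lemma}

\begin{Proof}
The Zak transform $Zf(x,\omega)=\sum_{l\in\Z^d}f(x-l)e^{2\pi il\cdot\omega}$ is
unitary onto $L^2([0,1]^n)$, and it turns $\pi(\lambda)$ into multiplication
by $e^{2\pi i\lambda\cdot\theta}$, where $\theta=(-\omega,x)$
\cite[Chapter 8]{G}. The function $Zf$ is periodic in $\omega$ and is
multiplied by $e^{2\pi i\omega_j}$ when $x_j$ increases by $1$. It is
therefore a section of a line bundle $\cL$ on $\T^n$ with first Chern class
$\pm\Pi$ and Chern character $\exp(\pm\Pi)$.

A time-frequency shift of $\varphi$ translates $|Z\varphi|$. By compactness
there are shifts $\varphi_1,\dots,\varphi_m$ of $\varphi$ whose Zak transforms
have no common zero. Define
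$Zh_i=(\sum_j|Z\varphi_j|^2)^{-1/2}Z\varphi_i$. The first factor is periodic
and real analytic, so $h_i$ is a sum of the $\pi(\lambda)\varphi_i$ with
exponentially decaying coefficients. The Fourier series of $\cC f$ is
$(Zf\,\overline{Zh_i})_i$. Thus $\cC$ is an isometry, and $P$ has the symbol
$(\overline{Zh_i}\,Zh_j)_{i,j}$, whose range is isomorphic to $\cL$.
\end{Proof}

We next introduce coordinates and a trace on $V/G$. Choose $w_0\in V$ fixed by
no $\gamma\ne1$, and so long that the closed cone over the ball $B(w_0,3)$
meets its images under the $\gamma\ne1$ only at $0$. Let $\psi$ be smooth on
$V\setminus\{0\}$, homogeneous of degree $0$, supported in this cone, and equal
to $1$ on $B(w_0,2)$. The map
\[
X(z)=\sum_{\gamma\in G}\psi(\gamma z)\,\gamma z
\]
is $G$-invariant and Lipschitz, so $|X(z)-X(w)|\le C\rho(z,w)$. Moreover,
\begin{equation}\label{linear}
X(z)=\gamma z\quad\mbox{if }\gamma z\in B(lw_0,2l),\ l\ge1 .
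\end{equation}

Fix a configuration $M$, write $\cA=\cA(M)$, and let the components $X_j$ of
$X$ act on $\ell^2(M)$ by multiplication. Let $\cA^\infty$ be the algebra of
those $A\in\cA$ for which $t\mapsto e^{it\cdot X}Ae^{-it\cdot X}$ is smooth in
norm. It contains all exponentially decaying operators, and it carries the
commuting derivations $\partial_jA=[X_j,A]$. Put $B_l=B(lw_0,l)$ and
$M_l=\{a:z_a\in GB_l\}$. Using a fixed free ultrafilter on the positive
integers, define
\[
\tau(A)=\lim_l\frac1{\vol(B_l)}\sum_{a\in M_l}A_{aa},\qquad
\|A\|_\tau=\tau(A^*A)^{1/2},
\]
for every bounded operator $A$. Then $\tau$ is a bounded positive functional.
Since $\partial_jA$ has zero diagonal, $\tau(\partial_jA)=0$.

\begin{Lemma}\label{calc}
{\bf a.} If $A$ has propagation at most $R$, then
$\|\partial_jA\|\le CR\|A\|$.

{\bf b.} If $A=A^*\in\cA^\infty$ and $\phi\in C^\infty(\R)$, then
$\phi(A)\in\cA^\infty$ and $\|\partial_j\phi(A)\|\le C\|\partial_jA\|$, where
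$C$ depends only on $\phi$ and on an upper bound for $\|A\|$.

{\bf c.} If $A\in\cA$ and $A'$ is any bounded operator, then
$\tau(AA')=\tau(A'A)$ and $\|A'A\|_\tau\le\|A'\|_\tau\|A\|$.
\end{Lemma}

\begin{Proof}
$a.$ For finitely supported unit vectors $y,y'$, the function
$t\mapsto\langle e^{itX_j}Ae^{-itX_j}y,y'\rangle$ is a trigonometric sum bounded
by $\|A\|$, with frequencies at most $CR$. Apply Bernstein's inequality.

$b.$ We may assume that $\phi$ has compact support, so that
$\phi(A)=\int\hat\phi(t)e^{2\pi itA}\,dt$. Duhamel's formula gives
$\|\partial_je^{itA}\|\le|t|\,\|\partial_jA\|$, and it gives polynomial bounds
in $t$ for the higher derivatives.

$c.$ It suffices to prove the identity when $A$ has finite propagation $r$.
The commutator $[1_{M_l},A]$ then involves only points within distance $r$ of
the boundary of $GB_l$, so its rank is $O(l^{n-1})$. Hence
\[
{\rm Tr}\big(1_{M_l}(AA'-A'A)\big)={\rm Tr}\big([1_{M_l},A]A'\big)=O(l^{n-1}).
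\]
For the inequality, put $H=(\|A\|^2-AA^*)^{1/2}\in\cA$. The identity gives
$\|A'A\|_\tau^2+\|A'H\|_\tau^2=\|A\|^2\|A'\|_\tau^2$.
\end{Proof}

On $\cA^\infty\otimes\ext V$ let $\partial=\sum_j\partial_j\otimes(e_j\wedge\cdot)$,
and let $\tau$ act on the first factor. Then $\partial$ is a graded
derivation, $\partial^2=0$, and $\tau\circ\partial=0$. For a projection
$Q\in\cA^\infty$ define
\[
\ch_k(Q)=\tau\big(Q(\partial Q)^{2k}\big)\in\ext^{2k}V\otimes\C .
\]

\begin{Lemma}\label{chern}
{\bf a.} $\ch_k$ is constant along smooth paths of projections in
$\cA^\infty$.

{\bf b.} Suppose that $M$ contains $\Z^n\times\{1,\dots,m\}$, and extend $P$
by zero. Then $\ch_k(P)=c_k\sum_{\gamma\in G}(\gamma\Pi)^k$, with $c_k\ne0$,
for $1\le k\le d$.
\end{Lemma}

\begin{Proof}
$a.$ Call an element odd if it anticommutes with $2Q-1$. Odd elements have
trace zero. Differentiating $Q^2=Q$ shows that $\dot Q$ and $\partial Q$ are
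odd. The derivative of $\ch_k(Q)$ is the sum of
$\tau(\dot Q(\partial Q)^{2k})$ and the terms
\[
\tau\big(Q(\partial Q)^i\,\partial\dot Q\,(\partial Q)^{2k-1-i}\big)
=\pm\tau\big((\partial Q)^{i+1}\dot Q(\partial Q)^{2k-1-i}\big),
\]
where we have used $\tau\circ\partial=0$. Each of these is the trace of a
product of $2k+1$ odd factors, and so it vanishes.

$b.$ Suppose first that $X$ is replaced by the identity map of $V$. Then
$\partial_jP$ has the symbol $(2\pi i)^{-1}\partial p/\partial\theta_j$. By (K2)
and Lemma \ref{zak}, the $m$ diagonal entries of $P(\partial P)^{2k}$ at any
lattice point add up to $c_k\Pi^k$, with $c_k\ne0$. If $X$ is replaced by the
linear map $\gamma$, they add up to $c_k(\gamma\Pi)^k$.

The set $GB_l$ is the disjoint union of the balls $\gamma^{-1}B_l$. By
(\ref{linear}), $X$ agrees with $\gamma$ within distance $l$ of
$\gamma^{-1}B_l$. Both maps are Lipschitz, and the entries of $P$ decay
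exponentially in the Euclidean distance. So at the lattice points of
$\gamma^{-1}B_l$ the true sum is $c_k(\gamma\Pi)^k+o(1)$, uniformly as
$l\to\infty$. There are $(1+o(1))\vol(B_l)$ such points for each $\gamma$.
\end{Proof}

\begin{Theorem}\label{lower}
Suppose that $\kappa<\infty$, and let $F$ be a $G$-envelope of a Riesz basis
$\{f_\nu:\nu\in I\}$ for $L^2(\R^d)$. Then there is $c>0$ such that
\[
\int_{|z|>R}F(z)^2\,dz\ge\frac{c}{R^{2\kappa}}\quad\mbox{for all }R\ge1 .
\]
\end{Theorem}

\begin{Proof}
Constants may depend on $G$, on $F$, and on the basis, but not on $R$. Choose
$\sigma>0$ with $\|\sum c_\nu f_\nu\|_2\ge\sigma\|c\|_{\ell^2}$.

$i.$ {\it The centers form a configuration.} Since $F\in L^2$, there is $r$
such that every $|\cV f_\nu|^2$ has integral at least $\sigma^2/2$ over
$\{z:\rho(z,z_\nu)\le r\}$. The upper Riesz bound gives
$\sum_\nu|\cV f_\nu(z)|^2\le C$ for all $z$. Integrating this over
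$\{z:\rho(z,w)\le r+1\}$ bounds the number of centers in $B(w,1)$, uniformly
in $w$.

Let $M$ be the disjoint union of $\Z^n\times\{1,\dots,m\}$ and $I$, and let
$D$ be the projection onto $\ell^2(I)$. Define $T=PTD$ by
$T\delta_\nu=\cC f_\nu$. It maps $\ell^2(I)$ isomorphically onto the range of
$P$. Hence $S=T+T^*$ satisfies
\begin{equation}\label{gap}
\|Sy\|\ge\sigma\|y\|\quad\mbox{for $y$ in the range of }P+D .
\end{equation}

$ii.$ {\it Truncation.} Since $\cV$ is an isometry,
\[
|\langle f_\nu,\pi(\lambda)h_i\rangle|\le C\sum_{\gamma\in G}F_1(\lambda-\gamma z_\nu),
\qquad F_1=F*e^{-\delta|\cdot|}.
\]
We have $F_1(z+w)\le e^{\delta|w|}F_1(z)$, so sums of $F_1^2$ over a
configuration are bounded by integrals. Let $R\ge4$, and split the kernel
$e^{-\delta|w|}$ at $|w|=R/4$. We find that in each row and each column of
$T$, the squared moduli of the entries with $\rho(a,b)>R$ add up to at most
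\begin{equation}\label{tail}
C\int_{|z|>R-1}F_1^2\le C\eta,\qquad
\eta=\int_{|z|>R/2}F^2+e^{-\delta R/4}.
\end{equation}

Take a maximal $R$-separated set $\{p_l\}$ in $(V,\rho)$. Partition $M$ into
sets $N_l$ within $\rho$-distance $R$ of $p_l$, and let $N_l'$ consist of all
points of $M$ within $\rho$-distance $2R$ of $p_l$. A volume comparison shows
that no point lies in more than $5^n$ of the $N_l'$. Therefore
\[
T_R=\sum_l1_{N_l}T1_{N_l'}
\]
has norm at most $5^{n/2}\|T\|$ and propagation at most $3R$. It keeps every
entry of $T$ with $\rho(a,b)\le R$, and it keeps or deletes each of the others.
By (\ref{tail}), $\|T-T_R\|_\tau$ and $\|T^*-T_R^*\|_\tau$ are at most
$C\eta^{1/2}$. Put $S_R=PT_R+T_R^*P\in\cA^\infty$. Lemma \ref{calc} gives
\begin{equation}\label{SR}
\|S_R\|\le C,\qquad\|\partial_jS_R\|\le CR,\qquad\|S-S_R\|_\tau\le C\eta^{1/2}.
\end{equation}
The operator $S_R$ is self-adjoint. It commutes with $P+D$ and anticommutes
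with $\Gamma=P-D$.

$iii.$ {\it Rotating $P$ towards $D$.} Let $\phi$ be a smooth odd real function
equal to $\pi/2$ on $[\sigma/4,\infty)$. Then $u=(1+e^{2i\phi})/2$ is supported
in $[-\sigma/4,\sigma/4]$. Since $\phi(S_R)$ anticommutes with $\Gamma$,
\[
Q:=e^{i\phi(S_R)}Pe^{-i\phi(S_R)}
=\tfrac12\big(P+D+e^{2i\phi(S_R)}\Gamma\big)=D+Y,\qquad Y=u(S_R)\Gamma .
\]
By Lemma \ref{chern}, $\ch_\kappa(Q)=\ch_\kappa(P)$. This is non-zero, and it
does not depend on $R$.

Choose a smooth $u_1$ with $0\le u_1\le1$, equal to $1$ on
$[-\sigma/4,\sigma/4]$ and supported in $[-\sigma/2,\sigma/2]$. Put
$Y_1=u_1(S_R)(P+D)$, so that $Y=Y_1Y$. For every vector $y$ we have
$\|S_RY_1y\|\le\frac\sigma2\|Y_1y\|$. With (\ref{gap}), this gives
$\|Y_1y\|\le\frac2\sigma\|(S-S_R)Y_1y\|$. By Lemma \ref{calc}c and (\ref{SR}),
\[
\|Y\|_\tau\le\|Y_1\|_\tau\le\tfrac2\sigma\|S-S_R\|_\tau\le C\eta^{1/2}.
\]
By Lemma \ref{calc}b, $\|\partial_jY\|$ and $\|\partial_jY_1\|$ are at most
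$CR$. The identity $\partial_jY=(\partial_jY_1)Y+Y_1\partial_jY$ now gives
$\|\partial_jY\|_\tau\le CR\eta^{1/2}$.

Finally, $\partial D=0$, so $\ch_\kappa(Q)=\tau(Q(\partial Y)^{2\kappa})$. We
estimate two of the factors $\partial Y$ by the Cauchy--Schwarz inequality for
$\tau$, and the remaining factors in the operator norm. The result is
\[
0<|\ch_\kappa(P)|\le CR^{2\kappa-2}\cdot R^2\eta=CR^{2\kappa}\eta .
\]
The exponential term in $\eta$ is negligible for large $R$, which proves the
theorem for such $R$. The remaining values follow by monotonicity.
\end{Proof}

\begin{Corollary}\label{cor}
If $\kappa<\infty$ and a Wilson system for $G$ is a Riesz basis, then one of
its windows does not have finite moments of order $2\kappa$.
\end{Corollary}

\begin{Proof}
Otherwise there is a $G$-envelope with $\int|z|^{2\kappa}F^2<\infty$, and then
$R^{2\kappa}\int_{|z|>R}F^2\to0$.
\end{Proof}

\noindent{\bf Example.}
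Let $G$ be generated by $\gamma(x,\xi)=(x,-\xi)$, the symmetry of $|\cV f|$
for real $f$. Then $\gamma\Pi=-\Pi$. For $d=1$ this gives $\kappa=\infty$, in
agreement with \cite{DJJ}. For $d\ge2$ the form cancels but its square does
not, and $\kappa=2$. Thus, for $d\ge2$, no Riesz basis with peaks at
$(x,\pm\xi)$ has finitely many windows with finite fourth moments. This
applies in particular to the bimodular systems of \cite[Theorem 3.1]{BJLO}.

\section{Lattices and the construction of Wilson bases}

Let $\cK=K_0(\cA(\Z^n))\oplus K_1(\cA(\Z^n))$. Any configuration $M$ can be
injected into some $\Z^n\times\{1,\dots,t\}$ by moving each point a bounded
$\rho$-distance. This embeds $\cA(M)$ in the $t\times t$ matrices over
$\cA(\Z^n)$. Two such embeddings are intertwined by a partial isometry of
finite propagation, so they induce the same map $K_*(\cA(M))\to\cK$.

Every projection or unitary in $\cA(M)$ therefore has a class in $\cK$. The
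class is additive under direct sums, and it is unchanged if the points of $M$
are moved a bounded $\rho$-distance. A unitary of finite order has class zero,
because it has a logarithm. For a lattice $L\subset V$, the translations of
$\ell^2(L)$ generate a copy of $C(\widehat L)$ in $\cA(L)$. By (K1) we obtain
an additive map
\[
\iota_L:\ext L\to\cK .
\]

The same definitions apply to the real line with the trivial group. Let
$M_1,\dots,M_n$ be configurations on the line, and use a basis $v_1,\dots,v_n$
to place $M=M_1\times\dots\times M_n$ in $V$. Then
$\cA(M_1)\otimes\dots\otimes\cA(M_n)\subset\cA(M)$. By naturality of the
external product, the class in $\cK$ of a product $y_1\times\dots\times y_n$
depends only on the classes of the $y_j$ on the line, and it is additive in
each of them. If the $v_j$ generate $L$, then
$\iota_L(v_1\wedge\dots\wedge v_k)$ is the product of $k$ copies of the shift
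on $\Z$ and $n-k$ copies of the identity.

\begin{Lemma}\label{line}
On the line, the class of the identity on $t^{-1}\Z$ is an additive function
of $t>0$, and the class of the shift on $t\Z$ does not depend on $t>0$.
\end{Lemma}

\begin{Proof}
List the disjoint union of $s^{-1}\Z$ and $t^{-1}\Z$ in non-decreasing order.
Its $j$th point is $j/(s+t)+O(1)$, which proves the first claim.

List the disjoint union of $s\Z$ and $t\Z$ in the same way, and let $U$ send
each point to the next. Let $U_t$ be the shift on $t\Z$, extended by the
identity on $s\Z$. Then $U^{-1}U_t$ cyclically permutes each block that runs
from one point of $t\Z$ to just before the next. The blocks have bounded size,
so $U^{-1}U_t$ has finite order. Thus $[U_t]=[U]$, and likewise $[U_s]=[U]$.
\end{Proof}

The group $G$ need not preserve any lattice. The next result deals with this
by showing that the maps $\iota_L$, for all $L$, are governed by linear
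algebra over $\R$.

\begin{Proposition}\label{vanish}
Let $L\subset V$ be a lattice, $1\le k\le n$, and $\alpha\in\ext^kL$. If
$\sum_{\gamma\in G}\gamma\alpha=0$, then $\iota_L(\alpha)=0$.
\end{Proposition}

\begin{Proof}
$i.$ For a basis $v=(v_1,\dots,v_n)$ of $V$, generating a lattice $L(v)$, put
$b(v)=\iota_{L(v)}(v_1\wedge\dots\wedge v_k)$. We claim that $b(v)$ depends
only on
\begin{equation}\label{density}
v_1\wedge\dots\wedge v_k\,/\,|\det v| .
\end{equation}
It is unchanged by each of the following moves.
\begin{itemize}
\item[(1)] $v_i\mapsto tv_i$, with $i\le k$ and $t>0$. This is Lemma
\ref{line}.
\item[(2)] $v_j\mapsto v_j+tv_i$, with $i\le k$, $j\ne i$, and $t\in\R$. For
$t=\pm1$, neither the lattice nor $v_1\wedge\dots\wedge v_k$ changes. The
general case follows by rescaling $v_i$ before and after, using (1).
\item[(3)] $v_j\mapsto v_j+tv_i$, with $i,j>k$, $j\ne i$, and $t\in\R$. As in
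\cite{DO}, the map
\[
\sum_lm_lv_l\mapsto\sum_lm_lv_l+(tm_j-\lfloor tm_j\rfloor)v_i
\]
is a bijection of the old lattice onto the new one with bounded displacement.
It commutes with the translations by $v_1,\dots,v_k$, and $b(v)$ comes from
the algebra that these generate.
\item[(4)] $v_j\mapsto-v_j$, with $j>k$. This does not change the lattice.
\end{itemize}
These moves generate all changes of basis which preserve the span $V_0$ of
$v_1,\dots,v_k$, its orientation, and the volume of the induced basis of
$V/V_0$. Those are exactly the changes which preserve (\ref{density}). The
claim follows.

$ii.$ Let $k<n$. Every non-zero decomposable $k$-vector has the form
(\ref{density}), and we define $\Phi$ at this vector to be $b(v)$. Put
$\Phi(0)=0$. Replacing $v_1$ by $-v_1$ shows that $\Phi$ is odd. Replacing
$v_n$ by $v_n/t$ multiplies (\ref{density}) by $t>0$. So Lemma \ref{line} shows
that $\Phi$ is additive on each line of decomposable vectors.

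Let $\zeta=w_2\wedge\dots\wedge w_k$, with $\zeta=1$ if $k=1$. We show that
\begin{equation}\label{add}
\Phi((w+w')\wedge\zeta)=\Phi(w\wedge\zeta)+\Phi(w'\wedge\zeta).
\end{equation}
If $w,w',w_2,\dots,w_k$ are dependent, the three arguments lie on one line,
and we are done. Otherwise complete these vectors to a basis, and multiply
the basis by $t>0$. Since $k<n$, we can choose $t$ so that the resulting
lattice $L'$ has covolume $t^k$. Each of $tw$, $tw'$, and $t(w+w')$, followed
by $tw_2,\dots,tw_k$, begins a basis of $L'$. Thus (\ref{add}) is the
additivity of $\iota_{L'}$.

It follows that $\Phi(w_1\wedge\dots\wedge w_k)$ is additive in each variable.
It vanishes on dependent vectors, and real scalars can be moved from one
variable to another. By the universal property of the tensor product over
$\R$, the map $\Phi$ extends to an additive map $\ext^kV\to\cK$. Checking on
monomials in a basis of $L$ gives
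\[
\iota_L(\alpha)=\Phi(\alpha/{\rm covol}\,L),\qquad\alpha\in\ext^kL .
\]
For $\gamma\in G$, the bijection $L(v)\to L(\gamma v)$ moves each point a
$\rho$-distance zero, and $|\det\gamma|=1$. Hence $\Phi\circ\gamma=\Phi$.
Therefore, for every $\alpha\in\ext^kV$,
\[
\Phi(\alpha)=\sum_{\gamma\in G}\Phi(\gamma\alpha/|G|)
=\Phi\Big(\frac1{|G|}\sum_{\gamma\in G}\gamma\alpha\Big).
\]
This proves the proposition for $k<n$.

$iii.$ Let $k=n$ and $\alpha\ne0$. The hypothesis implies that some
$\gamma\in G$ has determinant $-1$. By part $i$, it is enough to find one basis
with $b(v)=0$. Since $\gamma$ has finite order and $n$ is even, the eigenvalues
$1$ and $-1$ both have odd multiplicity. So there is a basis with
$\gamma v_1=v_1$ and $\gamma v_2=-v_2$, in which $\gamma$ rotates each plane
$(v_{2j-1},v_{2j})$, $j\ge2$.

Identify the span $V'$ of $v_3,\dots,v_n$ with the phase space of $\R^{d-1}$,
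so that these planes are the planes $(x_j,\xi_j)$. Let $\Pi'$, $\cC'$, and $P'$
be the objects of Lemma \ref{zak} for $V'$, and let $M'$ be the configuration
that carries $P'$. If $d=1$, then $M'$ is a point and $P'=1$. Rotating the
variables of the Bargmann transform \cite[Section 3.4]{G} gives a unitary $U_0$
of finite order on $L^2(\R^{d-1})$ with $|\cV(U_0f)(\gamma z)|=|\cV f(z)|$.
Then $U=\cC'U_0\cC'^*$ is a unitary of finite order on the range of $P'$, and
its entries satisfy $|U_{ab}|\le Ce^{-\delta|z_a-\gamma z_b|}$.

Let $\cB$ be the algebra of the configuration $\Z v_2\times M'$ in
$\R v_2\oplus V'$, formed with the cyclic group generated by $\gamma$. Let
$J_0$ and $J_1$ be the reflections $l\mapsto-l$ and $l\mapsto1-l$ on
$\ell^2(\Z)$. Since $\gamma v_2=-v_2$, both $J_1\otimes U$ and $J_0\otimes U^*$
belong to $\cB$. They are unitaries of finite order in the corner defined by
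$1\otimes P'$, and
\[
(J_1\otimes U)(J_0\otimes U^*)=({\rm shift})\otimes P' .
\]
Hence the product of the classes of the shift and of $P'$ vanishes in
$K_1(\cB)$.

Since $\gamma v_1=v_1$, the tensor product of the translation algebra of
$\Z v_1$ with $\cB$ lies in $\cA(\Z v_1\times\Z v_2\times M')$. Multiplying by
the class of the shift along $v_1$, we obtain
\[
\sum_{j=0}^{d-1}\pm\,\iota_{L(v)}\big(v_1\wedge v_2\wedge\Pi'^{\,j}/j!\big)=0 .
\]
Each $v_1\wedge v_2\wedge\Pi'^{\,j}$ changes sign under $\gamma$, so its sum
over $G$ is zero. By part $ii$, the terms with $j<d-1$ vanish. The remaining
term is $\pm b(v)$.
\end{Proof}

Two more lemmas are needed. The first is the argument of Combes and Thomas
\cite{CT}. The second is a higher dimensional form of the singular frames
used in \cite{BCGP} and \cite{MPPT}.

\begin{Lemma}\label{decay}
Let $Q_1,Q_2$ be exponentially decaying projections, and suppose that
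$Q_1=W^*W$ and $Q_2=WW^*$ for some $W\in\cA(M)$. Then $W$ can be chosen to
decay exponentially. If $Q_1,Q_2$ are periodic, with real analytic symbols and
isomorphic bundles, then $W$ can be chosen periodic with real analytic symbol.
\end{Lemma}

\begin{Proof}
Take $W_0$ of finite propagation with $\|W-W_0\|<1$. Then $W_1=Q_2W_0Q_1$ maps
the range of $Q_1$ isomorphically onto that of $Q_2$. The operator
$H=W_1^*W_1+1-Q_1$ is positive and invertible, and $W_1H^{-1/2}$ is a partial
isometry between the two ranges.

Let $\chi=\min(\rho(\cdot,b),r)$. For small $\varepsilon$, Schur's test gives
$\|e^{\varepsilon\chi}He^{-\varepsilon\chi}-H\|\le C\varepsilon$, uniformly in
$b$ and $r$. Fix a contour around the spectrum of $H$ in the right half-plane.
If $\varepsilon$ is small enough, the resolvents of
$e^{\varepsilon\chi}He^{-\varepsilon\chi}$ are uniformly bounded on it, and so
$\|e^{\varepsilon\chi}H^{-1/2}e^{-\varepsilon\chi}\|\le C$. Letting
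$r\to\infty$ gives $|(H^{-1/2})_{ab}|\le Ce^{-\varepsilon\rho(a,b)}$.

In the periodic case, start from an isometry between the bundles, and take for
the symbol of $W_0$ a trigonometric polynomial.
\end{Proof}

\begin{Lemma}\label{block}
For $1\le k\le d$ there is a periodic projection $E_k$ with real analytic
symbol and class $r_k+\beta_k$, where $r_k$ is a positive integer. Its range
has an orthonormal basis consisting of the translates of $r_k$ vectors $y$,
each of which satisfies
\[
\sum_{|\lambda|>R}|y(\lambda)|^2\le CR^{-2k},\qquad R\ge1 .
\]
\end{Lemma}

\begin{Proof}
The element $\beta_k$ is a sum of monomials
$\pm e_{j_1}\wedge\dots\wedge e_{j_{2k}}$. By taking direct sums, it suffices to
treat one monomial, and to work on the torus $\T^{2k}$ of the corresponding
variables.

Glue trivial bundles of rank $k$ over $\T^{2k}\setminus\{0\}$ and over a small
ball around $0$ by $c(\theta/|\theta|)$, where $c:S^{2k-1}\to U(k)$ is smooth.
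The result is pulled back from $S^{2k}$ by a map of degree one. By Bott's
theorem, $\pi_{2k-1}(U(k))\cong\widetilde K(S^{2k})\cong\Z$, and $c$ can be
chosen so that the class is $k$ plus the given monomial. Realize the bundle as
the range of a smooth projection. Approximate this by a self-adjoint
trigonometric polynomial, and take the spectral projection near $1$. This
gives a real analytic projection whose range is smoothly isometric to the
bundle.

The first trivialization gives an orthonormal frame of $k$ vector functions
$s$ on $\T^{2k}\setminus\{0\}$, whose derivatives of order $i$ are
$O(|\theta|^{-i})$. The translates of their sequences of Fourier coefficients
form an orthonormal basis of the range. Cut $s$ by a dyadic partition of
unity. The piece where $|\theta|\approx2^{-j}$ has Fourier coefficients at most
$C2^{-2kj}(1+2^{-j}|\lambda|)^{-2k-1}$. Summing over $j\ge0$ gives
$|\hat s(\lambda)|\le C(1+|\lambda|)^{-2k}$ for $\lambda\in\Z^{2k}$, and the
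tail estimate follows.
\end{Proof}

\begin{Theorem}\label{exist}
{\bf a.} If $\kappa=\infty$, then $L^2(\R^d)$ has an orthonormal basis with
$G$-envelope $Ce^{-\delta|z|}$.

{\bf b.} If $\kappa<\infty$, then $L^2(\R^d)$ has an orthonormal basis with a
$G$-envelope $F$ such that
\[
\int_{|z|>R}F(z)^2\,dz\le\frac C{R^{2\kappa}},\qquad R\ge1 .
\]
This basis is the union of a family with $G$-envelope $Ce^{-\delta|z|}$ and of
the shifts along a lattice of finitely many windows $g$, for which $|\cV g|$
satisfies the same tail estimate as $F$.
\end{Theorem}

\begin{Proof}
Write $1_t$ for the identity on $\ell^2(\Z^n\times\{1,\dots,t\})$.

$i.$ Let $1\le k\le d$ and $k<\kappa$. Proposition \ref{vanish} gives
$\iota_{\Z^n}(\beta_k)=0$, so $E_k$ and $1_{r_k}$ have the same class in $\cK$.
Hence, for some $t$, the projections $E_k\oplus1_t$ and $1_{r_k+t}$ are
equivalent in a matrix algebra over $\cA(\Z^n)$. One $t$ serves for all these
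$k$. By Lemma \ref{decay}, the range of $E_k\oplus1_t$ has an orthonormal basis
in which each vector $y$ satisfies
\begin{equation}\label{good}
|y(\mu)|\le Ce^{-\delta\rho(\mu,w)}\le C\sum_{\gamma\in G}e^{-\delta|\mu-\gamma w|}
\quad\mbox{for some }w\in\Z^n .
\end{equation}

$ii.$ We now find room for the summands $1_t$ inside $P$. For a positive
integer $N$, write $\lambda=N\mu+\lambda_0$ with
$\lambda_0\in\{0,\dots,N-1\}^n$. Regard $\mu$ as the position and $\lambda_0$ as
an additional internal index. Then $P$ becomes a periodic projection $P_N$ with
real analytic symbol. Its bundle is the direct image $q_*\cL$ under the
covering $q(\theta)=N\theta$ of $\T^n$. The bundle $q^*q_*\cL$ is a sum of $N^n$
translates of $\cL$, and $q^*$ is multiplication by $N^j$ on $\ext^j\Z^n$.
Thus the class of $P_N$ is
\[
N^n+\sum_{k=1}^dN^{n-2k}\beta_k .
\]
Fix $N$ so large that $N^n\ge d$ and
$t'=N^n-\sum_{k=1}^dN^{n-2k}(r_k+t)\ge0$. The periodic projection
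\[
Q=1_{t'}\oplus\bigoplus_{k=1}^d(E_k\oplus1_t)^{\oplus N^{n-2k}}
\]
has the same class as $P_N$. By (K3) and Lemma \ref{decay}, there is a periodic
partial isometry $W$, with real analytic symbol, from the range of $Q$ onto the
range of $P_N$. Therefore $\cJ=\cC^*W$ is unitary from the range of $Q$ onto
$L^2(\R^d)$. It carries translation by $\mu$ to $\pi(N\mu)$, and
\begin{equation}\label{transfer}
|\cV(\cJ y)(z)|\le C\sum_{\mu\in\Z^n}|y(\mu)|\,e^{-\delta|z-N\mu|}.
\end{equation}

$iii.$ Choose an orthonormal basis in each summand of $Q$. For
$E_k\oplus1_t$ with $k<\kappa$, use part $i$. For $E_k$ with $k\ge\kappa$, use
Lemma \ref{block}. For the remaining identities use the standard basis, which
also satisfies (\ref{good}). Apply $\cJ$ to all these vectors.

By (\ref{transfer}), the images of the vectors satisfying (\ref{good}) have the
$G$-envelope $Ce^{-\delta|z|}$, with centers $Nw$. If $\kappa=\infty$, there are
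no other vectors. If $\kappa<\infty$, the other images are the functions
$\pi(N\mu)g$, $\mu\in\Z^n$, for finitely many $g=\cJ y$. From (\ref{transfer})
and the Cauchy--Schwarz inequality,
\[
|\cV g(z)|^2\le C\sum_\mu|y(\mu)|^2e^{-\delta|z-N\mu|}.
\]
Lemma \ref{block} then gives $\int_{|z|>R}|\cV g|^2\le CR^{-2\kappa}$. We take
$F=Ce^{-\delta|z|}+\sum_g|\cV g|$.
\end{Proof}

\section{Balian--Low theorem and the symplectic form}

Theorems \ref{lower} and \ref{exist} determine the optimal envelope for Riesz
bases and for orthonormal bases. In the classical language of windows, they
give our main result.

\begin{Theorem}\label{main}
Let $G$ be a finite subgroup of $GL(2d,\R)$, and let $s>0$. The following are
equivalent.
\begin{itemize}
\item[{\bf a.}] There is a Wilson system for $G$ which is a Riesz basis for
$L^2(\R^d)$, and whose windows have finite moments of order $2s$.
\item[{\bf b.}] There is an orthonormal basis for $L^2(\R^d)$ with a
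$G$-envelope $F$ such that $\int|z|^{2s}F(z)^2\,dz<\infty$.
\item[{\bf c.}] $s<\kappa(G)$.
\end{itemize}
If $\kappa(G)=\infty$, then the windows in {\bf a}, their Fourier transforms,
and the envelope in {\bf b} can be chosen to decay exponentially.
\end{Theorem}

\begin{Proof}
By Theorem \ref{lower}, as in Corollary \ref{cor}, each of $a$ and $b$ implies
$c$. A tail of order $R^{-2\kappa}$ has finite moments of every order
$2s<2\kappa$, so Theorem \ref{exist} shows that $c$ implies $b$.

To obtain $a$, take the basis of Theorem \ref{exist}. Its lattice part already
has the required form. Let $f_\nu$ belong to the part with envelope
$Ce^{-\delta|z|}$. Partition $V$ into measurable sets $V_\gamma$ on which
$\gamma z_\nu$ is a nearest point of the orbit $Gz_\nu$, and define
$g_{\nu,\gamma}$ by
\[
\pi(\gamma z_\nu)g_{\nu,\gamma}=\int_{V_\gamma}\cV f_\nu(z)\,\pi(z)\varphi\,dz .
\]
The inversion formula for $\cV$ gives
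$f_\nu=\sum_\gamma\pi(\gamma z_\nu)g_{\nu,\gamma}$. Since
$|\cV\varphi|$ is a Gaussian, we also have
$|\cV g_{\nu,\gamma}(z)|\le Ce^{-\delta|z|}$. By the inversion formula again,
$g_{\nu,\gamma}$ and its Fourier transform decay exponentially.

The functions $\cV g_{\nu,\gamma}$ are equicontinuous on compact sets. Hence
the $g_{\nu,\gamma}$ form a totally bounded set for the norm
$\sup_ze^{\delta|z|/2}|\cV g(z)|$. Replace each of them by a nearest element
of a finite $\varepsilon$-net of this set. Then $\cV f_\nu$ changes by at most
$\varepsilon\sum_\gamma e^{-\delta|z-\gamma z_\nu|/2}$. The centers form a
configuration, by part $i$ of the proof of Theorem \ref{lower}, which holds for
every $G$. So Schur's test shows that the operator
$c\mapsto\sum c_\nu f_\nu$ changes by at most $C\varepsilon$ in norm. For small
$\varepsilon$ it remains invertible.
\end{Proof}

\noindent{\bf Example.}
{\bf a.} If $d=1$, then $\kappa=\infty$ when $G$ contains an element of
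determinant $-1$, and $\kappa=1$ otherwise. In particular, three peaks related
by a linear map of order three never improve on Theorem \ref{blt}. This rules
out one natural approach to Gr\"ochenig's problem. It does not address
combinations of frame elements arranged in other ways.

{\bf b.} Suppose that $G$ acts on the frequency alone, by
$(x,\xi)\mapsto(x,h\xi)$ with $h$ in a finite group $H\subset GL(d,\R)$. We have
\[
\Pi^k/k!=\pm\sum_{j_1<\dots<j_k}(e_{j_1}\wedge\dots\wedge e_{j_k})\wedge
(e_{d+j_1}\wedge\dots\wedge e_{d+j_k}).
\]
Hence $\kappa$ is the least $k\ge1$ for which $H$ fixes a non-zero element of
$\ext^k\R^d$.

An element fixed by an orthogonal reflection is annihilated by contraction
with its root. So $\kappa=\infty$ for every finite reflection group whose roots
span $\R^d$. Thus there are exponentially localized Wilson bases for the
symmetry groups of the pentagon and of the icosahedron, which preserve no
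lattice.

{\bf c.} Let $H$ consist of the sign changes
$\xi_j\mapsto(-1)^{c_j}\xi_j$, where $c$ runs over a binary linear code in
$\{0,1\}^d$. A monomial is fixed by $H$ exactly when its set of indices is a
word of the dual code. So $\kappa$ is the minimum distance of the dual code,
and every value $1,\dots,d$ occurs. For $d\ge2$, the two peaks $(x,\pm\xi)$
allow exactly the moments of order less than $4$. If $d=2^r-1\ge3$ and the dual
is the Hamming code, then $d+1$ peaks allow exactly the moments of order less
than $6$.
\medskip

We finish by finding how large a group must be in order to remove the
obstruction completely.

\begin{Theorem}\label{order}
Let $\kappa(G)=\infty$.

{\bf a.} Then $|G|\ge2d$. For every $d$, equality is attained by a cyclic
group.

{\bf b.} If $G\subset O(2d)$, or if $G$ acts on the frequency alone, then
$|G|\ge2^d$. Equality is attained by the group of all sign changes of $\xi$.
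\end{Theorem}

\begin{Proof}
$a.$ Contraction with the volume form is a bijection from $\ext^{2k}V$ to
$\ext^{n-2k}V^*$. It takes $(\gamma\Pi)^k$ to a fixed non-zero multiple of
$\det\gamma\cdot((\gamma^{-1})^*\Omega)^{d-k}$. Hence $\kappa(G)=\infty$ if and
only if
\begin{equation}\label{dual}
\sum_{\gamma\in G}\det\gamma\cdot(\gamma^*\Omega)^j=0,\qquad j=0,\dots,d-1 .
\end{equation}

Split the forms $\gamma^*\Omega$ into two lists according to the sign of
$\det\gamma$. By the case $j=0$, both lists have length $h=|G|/2$. Suppose that
$h<d$. Then the two lists have the same power sums of orders $1,\dots,h$. Forms
of even degree commute, so Newton's identities express all the power sums of
$h$ such forms in terms of the first $h$. Thus (\ref{dual}) also holds for
$j=d$. But for $j=d$ the sum equals $|G|\,\Omega^d\ne0$. Therefore $h\ge d$.

For the example, put $s_j=\sin(\pi(j-\frac12)/d)$ for $j\in\Z$. These numbers
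are positive for $1\le j\le d$, and $s_{j+d}=-s_j$. Use the coordinates $x_j$
and $y_j=\xi_j/s_j$, $1\le j\le d$, and define
\[
\gamma(x_1,\dots,x_d;\,y_1,\dots,y_d)=(x_2,\dots,x_d,x_1;\,y_2,\dots,y_d,-y_1).
\]
This map has order $2d$ and determinant $-1$. Since
$\Omega=\sum_{j=1}^ds_j\,dx_j\wedge dy_j$, we have
\[
(\gamma^l)^*\Omega=\sum_{j=1}^ds_{j-l}\,dx_j\wedge dy_j
=e^{\pi il/d}\,\Theta+e^{-\pi il/d}\,\overline\Theta ,
\]
where the complex $2$-form $\Theta$ does not depend on $l$. As a function of
$l$, the $j$th power of this form is a combination of the $e^{\pi iml/d}$ with
$|m|\le j$. For $|m|<d$ we have $\sum_{l=0}^{2d-1}(-1)^le^{\pi iml/d}=0$. This
proves (\ref{dual}) for the group generated by $\gamma$.

$b.$ A finite group acting on $\xi$ alone is conjugate to a subgroup of $O(2d)$
by a map $(x,\xi)\mapsto((A^t)^{-1}x,A\xi)$. Such a map fixes $\Pi$, so it
preserves $\kappa$. We may therefore assume that $G\subset O(2d)$.

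Let $v\mapsto c(v)$ be the Clifford representation of $V$, with its standard
inner product, by self-adjoint matrices on $\C^{2^d}$. Thus
$c(v)c(w)+c(w)c(v)=2v\cdot w$. Extend $c$ linearly to $\ext V\otimes\C$ by
antisymmetrized products. On exterior products of orthonormal vectors it is
the ordinary product, so
\[
c\big(\exp(i\gamma\Pi)\big)=\prod_{j=1}^d\big(1+i\,c(\gamma e_j)\,c(\gamma e_{d+j})\big).
\]
The matrices $i\,c(\gamma e_j)c(\gamma e_{d+j})$ are commuting self-adjoint
involutions, and every product of a non-empty set of them has trace zero. Hence
the right side is $2^d$ times a projection of rank one. Since
$\kappa(G)=\infty$, the sum of these $|G|$ matrices is $|G|$ times the identity,
which has rank $2^d$. Therefore $|G|\ge2^d$. The sign changes have
$\kappa=\infty$ by part b of the Example.
\end{Proof}

\noindent{\bf Remark.}
In all these statements one group serves for every element of the basis. The
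orthonormal bases of Theorem \ref{exist} have a common envelope, and the Riesz
bases of Theorem \ref{main} have finitely many windows. We do not claim that a
single window suffices, and the proof, which passes through $K$-theory, gives
no formula for the windows. It would be useful to have an explicit basis for
the cyclic group of Theorem \ref{order}. For $d=3$ it would have six peaks,
where the tensor product has eight.

\end{document}
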